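\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\re}{\mathrm{Re}}

\begin{document}
\title{Condensate localization in the coupled, disordered Discrete Non Linear Schr\"odinger lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At high energy, the microcanonical measure of the disordered Discrete Non Linear Schr\"odinger (DNLS) equation contains one large breather. We determine rigorously which site hosts it, for any coupling, any dimension and any power nonlinearity $|\phi|^{2\sigma}\phi$. The answer is governed by an explicit cost, linear in the disorder around the site. In the cubic case this proves the predictions made by Barr\'e and Mangeolle for uncoupled models, extends them to the coupled lattice, and reveals a freezing transition when the frequencies have an exponential tail. For weaker nonlinearities the coupling changes the picture: bounded random frequencies at distance $r$ enter the selection exactly when $\sigma\le 1/(2r+1)$. We compute the exponent of the number of possible hosts, and the boundary between intermediate and explicit symmetry breaking. With uniformly distributed frequencies, any nonzero coupling pins the breather on one site for $\sigma<d/(3d+1)$, whereas the uncoupled model is never pinned.
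\end{abstract}

\section{Introduction}

Consider a complex field on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $n=L^d$ sites. Write $x_k=|\phi_k|^2$, fix $\sigma>0$ and $\kappa\in\mathbb R$, and put $p=1+\sigma$. The disordered DNLS equation
\[
i\partial_t\phi_k=p\,g_k|\phi_k|^{2\sigma}\phi_k+\omega_k\phi_k-\kappa\sum_{l\sim k}\phi_l
\]
conserves the norm and the energy,
\begin{equation}
A=\sum_k x_k,\qquad H=\sum_k\big(g_kx_k^p+\omega_kx_k\big)-2\kappa\sum_{\langle k,l\rangle}\re(\bar\phi_k\phi_l).
\end{equation}
The nonlinearities $g_k>0$ and the frequencies $\omega_k$ are quenched. Draw a configuration from the invariant measure
\begin{equation}
\mu(d\phi)\propto\delta(A-n\rho)\,\delta(H-nh)\,d\phi .
\end{equation}
Let $I$ be the site with the largest $x_k$. When $h$ is large this site hosts a condensate, or breather. We want to know its law, $q_i=\mu(I=i)$.

Barr\'e and Mangeolle \cite{BM} raised this question for $\sigma=1$ and $\kappa=0$, in three models with variables $x_k\ge0$:
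\[
\begin{array}{lll}
\text{Model I:}&\sum\alpha_kx_k=n\rho,&\sum x_k^2=nh,\\
\text{Model II:}&\sum x_k=n\rho,&\sum g_kx_k^2=nh,\\
\text{Model III:}&\sum x_k=n\rho,&\sum(x_k^2+\omega_kx_k)=nh.
\end{array}
\]
In the variables $\alpha_kx_k$, Model I is Model II with $g_k=\alpha_k^{-2}$, so all three are special cases of $\mu$. Using heuristic arguments and simulations, they predicted \emph{intermediate symmetry breaking}: the host is neither uniform nor determined by the sample. For Model III at $\rho=1$ they found $q_i\propto e^{\omega_i/2}$. They left two problems open. The first is to give a proof. The second is to include the coupling, which they expected to make no qualitative difference.

The condensation itself goes back to \cite{RCKG,Rumpf}; its threshold was computed for general $\sigma$ in \cite{JR}, and with random frequencies in \cite{Flach}. The homogeneous uncoupled model is well understood, through both proofs \cite{Ch,Nam,AS} and asymptotic computations \cite{SEM,GILM}. The theorems of \cite{CK,Ch2} concern homogeneous lattices in other scalings. In all these homogeneous models, $I$ is uniform by symmetry. For the zero-range process, which has a single constraint and a product measure, intermediate symmetry breaking was predicted in \cite{GL} and proved in \cite{MMU}, together with a Gamma law for the disorder at the host. We know of no rigorous result on the location of the condensate with two constraints and disorder, and of no computation of its law with coupling.

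We solve both problems, for every $\sigma>0$. Section 2 describes the condensed phase. Section 3 contains the main results: the law of the host (Theorem \ref{th:law}), the phase diagram of symmetry breaking (Theorem \ref{th:phase}), and their consequences for Models I--III. The expectation of \cite{BM} about the coupling turns out to be right for the cubic equation and to fail for small $\sigma$. The method is to move the breather from one site to another, restore both constraints, and compute the Jacobian. No asymptotic formula for the partition function is needed. Three technical steps are placed in appendices.

\section{The condensed phase}

\subsection{Threshold and hypotheses}

Let $\mathsf P$ be the infinite temperature measure, under which the $\phi_k$ are independent centered complex Gaussians with $\mathsf Ex_k=\rho$. Its density is constant on $\{A=n\rho\}$, so $\mu=\Vol/\Vol(\mathbb C^\Lambda)$, where
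\[
\Vol(E)=\mathsf E\big[\mathbf 1_E\,\delta(A-n\rho)\,\delta(H-nh)\big].
\]
The delta functions are defined by the coarea formula on the regular part of the level set. Appendices 1 and 2 show that the total volume is finite and positive.

The infinite temperature energy density and the excess over it are
\[
h_c=\frac1n\sum_k\big(\Gamma(p+1)\rho^pg_k+\rho\,\omega_k\big),\qquad\Delta=h-h_c .
\]
Choose upper bounds $g_+\ge\max g_k$ and $\omega_+\ge\max\omega_k$. A site with nonlinearity $g_+$ that carries all the excess energy has norm and frequency
\begin{equation}
m=(n\Delta/g_+)^{1/p},\qquad \Omega=p\,g_+m^\sigma,\qquad\text{so that }m\Omega=pn\Delta .
\end{equation}
We assume that, for some constants $K\geq1$ and $\eps\in(0,1/3]$:
\begin{itemize}
\item[(H1)] $1/K\le\Delta\le K$ and $\max g_k\ge(1-n^{-\eps})g_+$.
\item[(H2)] $\sum_k(g_k+|\omega_k|)\le Kn$, and at least $n/K$ sites have $1/K\le g_k\le K$.
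\item[(H3)] $m\ge n^\eps$, and $1$, $g_+$, $|\omega_+|$, $\max|\omega_k|$ are all at most $W:=n^{-\eps}\Omega$.
\end{itemize}
These conditions are deterministic. We write $\PP,\EE$ for averages over random disorder. For i.i.d.\ disorder with $\EE g^{1+\delta}<\infty$ and $\EE|\omega|^{p/\sigma+\delta}<\infty$ for some $\delta>0$, and with $h>\EE h_c$, they hold with probability tending to one if $g_+,\omega_+$ are the sample maxima. This follows from the law of large numbers and a union bound on the maxima.

From now on $n$ is large. Constants $C$ and $O(\cdot)$ depend only on $d,\sigma,\kappa,\rho,K,\eps$, and in Section 3.2 also on $h$ and the law of the disorder. We often use $m/n=O(n^{-\eps})$ and $Wm=O(n^{1-\eps})$, and we fix the exponents
\[
\eps_1=\frac{\eps}{8p},\qquad\eps_2=\frac{\eps_1}3,\qquad\eps_3=\eps_2\min(\sigma,1),\qquad\eps_4=\frac{\eps_3}3 .
\]

\subsection{The breather}

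For $k\in\mathbb Z^d$, let $|k|$ be the $\ell^1$ norm and $N_k$ the number of shortest lattice paths from $0$ to $k$. Set
\[
\psi_k=N_k\,(-\kappa/\Omega)^{|k|}\sqrt m,\qquad R=\lceil1/(2\sigma)\rceil .
\]
This is the leading term of the expansion of a breather around the uncoupled limit \cite{MA}. The radius $R$ is chosen so that $\Omega^{-R}\sqrt m=O(1)$.

\begin{theorem}\label{th:shape}
Assume (H1)--(H3). With $\mu$-probability at least $1-n^{-2}$,
\begin{equation}\label{eq:rough}
g_I\ge(1-n^{-\eps_2})g_+,\qquad|x_I/m-1|\le n^{-\eps_2},\qquad\max_{k\ne I}x_k\le n^{-\eps_2}m,
\end{equation}
and, after a global phase rotation making $\phi_I$ positive,
\begin{equation}\label{eq:shape}
\phi_{I+k}=\begin{cases}\psi_k+O(n^{-\eps_4}|\psi_k|+\log n),&|k|\le R,\\ O(\log n),&|k|\ge R.\end{cases}
\end{equation}
\end{theorem}

Appendix 2 proves \eqref{eq:rough} and Appendix 3 proves \eqref{eq:shape}. Both rely on the following computation, as does Section 3.

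\subsection{Trading energy for volume}

Fix a site $i$, and parametrize $\{A=n\rho\}$ by
\[
\phi_i=\sqrt x\,e^{\mathrm i\vartheta},\qquad\phi_k=\sqrt{\tau(x)}\,e^{\mathrm i\vartheta}u_k\quad(k\ne i),\qquad\tau(x)=1-\frac{x}{n\rho}.
\]
Here $u$ lies on the sphere $\sum_{k\ne i}|u_k|^2=n\rho$, whose uniform probability is denoted $du$. (Similar slices are used in \cite{AS}.) Under $\mathsf P$ conditioned on $A=n\rho$, the variables $x,\vartheta,u$ are independent, and $x$ has density $\frac{n-1}{n\rho}\tau(x)^{n-2}$. The energy is
\begin{equation}\label{eq:Hi}
H_i(x,u)=g_ix^p+\omega_ix-2\kappa\sqrt{x\tau}\,\re\sum_{k\sim i}u_k+\tau^pU(u)+\tau Q(u),
\end{equation}
where $U(u)=\sum_{k\ne i}g_k|u_k|^{2p}$, and $Q(u)=O(nW)$ collects the quadratic terms not involving $i$.

\begin{lemma}\label{lem:comp}
Let $0<\eps'\le\eps$. Suppose that $g_i/g_+$ and $y/m$ are $1+O(n^{-\eps'})$, that $\max|u_k|^2\le m$, and that
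\[
D:=H_i(y,u)-nh=O(n^{1-\eps'}).
\]
Then $U(u)=O(nW)$, and $H_i(x,u)=nh$ has a unique root $x=x(u)$ in $[m/2,2m]$. It satisfies $x/m=1+O(n^{-\eps'})$, and
\begin{equation}\label{eq:w}
w_i(u):=\frac{\tau(x)^{n-2}}{\partial_xH_i(x,u)}=\frac{\tau(y)^{n-2}}{\Omega}\exp\Big[\frac D{\rho\Omega}+O\Big(n^{-\eps'}\big(1+|D|/\Omega\big)\Big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Since $H_i(y,u)=O(n)$, \eqref{eq:Hi} gives $U(u)=O(nW)$. Differentiating \eqref{eq:Hi} then gives $\partial_xH_i=pg_ix^\sigma+O(W)$ on $[m/2,2m]$, which is of order $\Omega$. So there is a unique root, and $|x-y|\le C|D|/\Omega=O(mn^{-\eps'})$. Between $x$ and $y$ we have $\partial_xH_i=\Omega(1+O(n^{-\eps'}))$, whence $y-x=(D/\Omega)(1+O(n^{-\eps'}))$. Finally, $\frac{d}{dx}\log\tau^{n-2}=-\rho^{-1}(1+O(m/n))$.
\end{proof}

If a phase-invariant event $E$ consists of such points $(x(u),u)$, integration over $x$ gives
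\begin{equation}\label{eq:vol}
\Vol(E)=c_n\int\mathbf 1_E\,w_i(u)\,du .
\end{equation}
The constant $c_n$ is $\frac{n-1}{n\rho}$ times the density of $A$ at $n\rho$. It is of order $n^{-1/2}$ and does not depend on $i$.

In words, a surplus $D$ of energy lets the breather release a norm $D/\Omega$, and each unit of norm released multiplies the volume by $e^{1/\rho}$.

\section{Condensate localization}

\subsection{The law of the hosting site}

We attach to each site the cost
\begin{equation}\label{eq:F}
F_i=\sum_{|k|\le R}\Big[\frac{\psi_k^2}{\rho\Omega}\,(\omega_+-\omega_{i+k})+\frac{|\psi_k|^{2p}}{\rho\Omega}\,(g_+-g_{i+k})\Big]\ \ge0,
\end{equation}
and set $F_*=\min_iF_i$, $Z=\sum_ie^{-F_i}$ and $\pi_i=e^{-F_i}/Z$.

\begin{theorem}\label{th:law}
Assume (H1)--(H3), and let $c=\eps_4/3$.
\begin{itemize}
\item[(a)] With $\mu$-probability at least $1-1/n$, we have $F_I\le(1+n^{-c})F_*+3\log n$.
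\item[(b)] If $F_*\le n^c$, then $\sum_i|q_i-\pi_i|\le n^{-c}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $G_i$ be the event that $I=i$ and \eqref{eq:rough}--\eqref{eq:shape} hold. It is empty unless $i$ belongs to $\mathcal C=\{i:g_i\ge(1-n^{-\eps_2})g_+\}$.

\emph{Moving the breather.} Take $i,j\in\mathcal C$, and let $B_i,B_j$ be the balls of radius $R$ around them. Choose a permutation $T$ of $\Lambda$ with $T(i+k)=j+k$ for $|k|\le R$, which is the identity outside $B_i\cup B_j$. The balls may overlap. For $\phi\in G_i$, define $\phi'$ by $\phi'_{Tk}=\phi_k$. The norm is unchanged, and we compute $D=H(\phi')-H(\phi)$.

The bonds inside $B_i$ contribute to $H(\phi)$ what the bonds inside $B_j$ contribute to $H(\phi')$. Bonds not touching $B_i\cup B_j$ are unchanged. The $O(1)$ remaining bonds have both ends at distance at least $R$ from the breather, so they contribute $O(\log^2n)$. The on-site terms from $B_j\setminus B_i$ contribute $O(W\log^{2p}n)$. Hence
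\[
D=\sum_{|k|\le R}\big[(\omega_{j+k}-\omega_{i+k})x_{i+k}+(g_{j+k}-g_{i+k})x_{i+k}^p\big]+O(W\log^{2p}n).
\]
By \eqref{eq:rough} and the definition of $\mathcal C$, $D=O(n^{1-\eps_2})$.

For $s\in\{2,2p\}$, \eqref{eq:shape} gives
\[
|\phi_{i+k}|^s=|\psi_k|^s\big(1+O(n^{-\eps_4})\big)+O(n^{\eps/2}).
\]
To see this, treat separately the cases $|\psi_k|\ge n^{\eps_4}\log n$ and $|\psi_k|<n^{\eps_4}\log n$. Since every term in \eqref{eq:F} is nonnegative, we obtain
\[
\frac D{\rho\Omega}=F_i-F_j+O\big(n^{-\eps_4}(1+F_i+F_j)\big).
\]

In the coordinates of Section 2.3, centered at $i$ for $\phi$ and at $j$ for $\phi'$, the map $u\mapsto u'$ permutes coordinates. It therefore preserves $du$. Apply Lemma \ref{lem:comp} with $y=x_i$ and $\eps'=\eps_2$ twice: at $(i,u)$, where the mismatch is zero, and at $(j,u')$, where it is $D$. The corrected configuration $(x(u'),u')$ satisfies both constraints and has its maximum at $j$. Integrating \eqref{eq:w} with the help of \eqref{eq:vol} gives
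\begin{equation}\label{eq:key}
q_j\ge\mu(G_i)\exp\big[F_i-F_j-Cn^{-\eps_4}(1+F_i+F_j)\big],\qquad i,j\in\mathcal C .
\end{equation}

\emph{Proof of (a).} Let $\mathcal S=\{i:F_i\le(1+n^{-c})F_*+3\log n\}$. A site that maximizes $g$ has $F=O(mn^{-\eps})$, while a site outside $\mathcal C$ has $F\ge mn^{-\eps_2}/(p\rho)$. Thus $\mathcal S\subset\mathcal C$.

Take for $j$ a minimizer of $F$ in \eqref{eq:key}, and use $q_j\le1$. This gives $\mu(G_i)\le n^{-5/2}$ for $i\notin\mathcal S$. By Theorem \ref{th:shape}, $\sum_{i\in\mathcal S}\mu(G_i)\ge1-1/n$, which proves (a).

\emph{Proof of (b).} Now $F=O(n^c)$ on $\mathcal S$, so \eqref{eq:key} reads
\[
q_j\pi_i\ge(1-Cn^{-2c})\,\mu(G_i)\,\pi_j,\qquad i,j\in\mathcal S .
\]
Summing over $i\in\mathcal S$ gives $q_j\ge(1-Cn^{-2c})\pi_j$ on $\mathcal S$. Also $\pi(\mathcal S)\ge1-n^{-2}$. Therefore $\sum_j|q_j-\pi_j|=2\sum_j(\pi_j-q_j)_+=O(n^{-2c})$.
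\end{proof}

\subsection{Bounded disorder: the phase diagram}

Suppose that one of the families $(\omega_k)$, $(g_k)$ is constant, and that the other is i.i.d.\ and bounded. Take for $\omega_+$ and $g_+$ the tops of the supports. Let $\xi_k$ be the random deficit, $\omega_+-\omega_k$ or $g_+-g_k$, and assume
\begin{equation}\label{eq:edge}
\PP(\xi\le t)\sim C_0\,t^\gamma\quad(t\downarrow0),\qquad C_0,\gamma>0 .
\end{equation}
Fix $h>\EE h_c$. With probability tending to one, (H1)--(H3) hold for a small $\eps$, and $\Delta=\EE\Delta+O(n^{-1/3})$. Replacing $\Delta$ by $\EE\Delta$ in \eqref{eq:F} multiplies each $F_i$ by $1+O(n^{-1/3})$. This leaves \eqref{eq:key}, and hence Theorem \ref{th:law}, intact. After this replacement,
\[
F_i=\sum_{|k|\le R}\lambda_k\xi_{i+k},\qquad\lambda_k=\bar\lambda_k\,n^{\theta_k},
\]
with deterministic constants $\bar\lambda_k>0$. For $\kappa\ne0$ the exponents are
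\begin{equation}\label{eq:theta}
\theta_k=\frac{1-(2|k|+1)\sigma}{1+\sigma}\ \ (\text{random }\omega),\qquad
\theta_k=\frac{1-2|k|\sigma(1+\sigma)}{1+\sigma}\ \ (\text{random }g).
\end{equation}
For $\kappa=0$, $\theta_0$ is the same and we put $\theta_k=-\infty$ for $k\ne0$. In all cases $\theta_k<0$ for $|k|\ge R$. Define
\begin{equation}
\nu=1-\gamma\sum_{k\in\mathbb Z^d}(\theta_k)_+ ,
\end{equation}
and let $\mathcal N$ be the smallest number of sites that together host the breather with probability at least $1/2$.

\begin{theorem}\label{th:phase}
The following statements hold in probability with respect to the disorder.
\begin{itemize}
\item[(i)] If $\nu>0$, then $\sum_i|q_i-\pi_i|\to0$ and $n^\nu/C\le\mathcal N\le Cn^\nu$. Under $\mu$, the deficits $\xi_{I+k}$, $|k|\le R$, are asymptotically independent, and:
\begin{itemize}
\item if $\theta_k>0$, $\lambda_k\xi_{I+k}$ converges to the Gamma law with density $t^{\gamma-1}e^{-t}/\Gamma(\gamma)$;
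\item if $\theta_k=0$, $\xi_{I+k}$ converges to the law of $\xi$ tilted by $e^{-\bar\lambda_k\xi}$;
\item if $\theta_k<0$, $\xi_{I+k}$ converges to the law of $\xi$.
\end{itemize}
\item[(ii)] If $\nu<0$, then $F$ has a unique minimizer $i_*$, and $q_{i_*}\to1$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By \eqref{eq:edge}, for bounded continuous $f$,
\begin{equation}\label{eq:abel}
\lambda^\gamma\,\EE\big[f(\lambda\xi)e^{-\lambda\xi}\big]\longrightarrow C_0\gamma\int_0^\infty f(t)t^{\gamma-1}e^{-t}dt\qquad(\lambda\to\infty).
\end{equation}
Hence $\EE Z=n\prod_k\EE e^{-\lambda_k\xi}$ is of order $n^\nu$.

Let $X_{i,k}=\lambda_k\xi_{i+k}$ if $\theta_k>0$, and $X_{i,k}=\xi_{i+k}$ otherwise. For bounded continuous functions $f_k$, consider
\[
Z_f=\sum_ie^{-F_i}\prod_{|k|\le R}f_k(X_{i,k}).
\]
Its terms have a finite range of dependence and $e^{-F_i}\le1$, so its variance is $O(\EE Z)$. By Chebyshev's inequality, $Z/\EE Z\to1$ and $Z_f/Z-\EE Z_f/\EE Z\to0$.

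In particular $Z\ge1$, so $F_*\le\log n$ and Theorem \ref{th:law}(b) applies. The ratio $\EE Z_f/\EE Z$ factorizes over $k$, and \eqref{eq:abel} gives the stated limit laws.

The lower bound on $\mathcal N$ follows from $\pi_i\le1/Z$. For the upper bound, the limit laws show that $F_I$ is tight. So for some fixed $M$ the set $\{F_i\le M\}$ has probability more than $1/2$, and it has at most $e^MZ$ elements.

(ii) Let $b\in(0,\theta_0)$ solve $\gamma\sum_k(\theta_k-b)_+=1$. Put $t=n^b$ and fix $M\ge2$. The event $F_0\le Mt$ forces every term $\lambda_k\xi_k$ to be at most $Mt$, and it is implied by every term being at most $Mt/|B_0|$. Thus for large $n$
\[
M^\gamma/(Cn)\le\PP(F_0\le Mt)\le C_M/n ,
\]
with $C$ independent of $M$. There are at least $n/C$ disjoint balls, so
\begin{equation}\label{eq:min}
\PP\big(F_*>(M-1)t\big)\le e^{-(M-1)^\gamma/C}.
\end{equation}

Next we count pairs of distinct sites whose costs are at most $Mt$ and differ by at most $\delta t$, where $0<\delta<1$. Suppose first that the two balls overlap, with centers $0$ and $v$. Both costs are at most $Mt$ with probability at most
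\[
C_M\prod_ln^{-\gamma\max\{(\theta_l-b)_+,\,(\theta_{l-v}-b)_+\}}=o(1/n),
\]
because at $l=v$ we have $\theta_0-b>(\theta_v-b)_+$. There are $O(n)$ such pairs, so they contribute $o(1)$ to the expected count.

If the balls are disjoint, the two costs are independent. Condition on all the deficits except the one at the second center. That deficit, multiplied by $\lambda_0/t\to\infty$, must then lie in a given subinterval of $[0,M]$ of length at most $2\delta$. By \eqref{eq:edge}, the expected number of such pairs is at most
\[
C_M\Big(\sup_{0\le y\le M}\big[(y+2\delta)^\gamma-y^\gamma\big]+o(1)\Big).
\]

Take $M$ large and then $\delta$ small. Together with \eqref{eq:min}, this shows that with probability arbitrarily close to one, $F_*\le Mt$ and every other cost exceeds $F_*+\delta t$. Since $n^{-c}Mt+3\log n<\delta t$ for large $n$, Theorem \ref{th:law}(a) concludes the proof.
\end{proof}

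For random frequencies we draw the following conclusions.
\begin{enumerate}
\item If $\sigma>1$, all the costs tend to zero and the host is asymptotically uniform. The cubic equation is exactly marginal. If $\sigma<1$, only a vanishing fraction of the sites can host the breather.
\item For $\kappa\ne0$, the frequencies at distance $r$ enter the selection at $\sigma=1/(2r+1)$. The cost thus involves the neighbors when $\sigma\le1/3$, the next shell when $\sigma\le1/5$, and so on. A growing radius of influence also occurs, for a different reason, in the parabolic Anderson model \cite{FM}.
\item The coupling can change the type of symmetry breaking. Take uniformly distributed frequencies, so that $\gamma=1$. If $\kappa=0$, then $\nu=\min\{1,2\sigma/(1+\sigma)\}>0$ for every $\sigma$. If $\kappa\ne0$, then $\nu$ is nondecreasing in $\sigma$, and
\[
\nu=\frac{2\,[(3d+1)\sigma-d]}{1+\sigma}\qquad\text{for }\frac15\le\sigma\le\frac13 .
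\]
So the breather is pinned on one site for $\sigma<d/(3d+1)$, however small $\kappa$ is, and it is not pinned for $\sigma>d/(3d+1)$. On the chain the threshold is $\sigma=1/4$.
\end{enumerate}

\subsection{Models I and II}

Let $\sigma=1$, with random $g$, constant $\omega$ and any $\kappa$. Under \eqref{eq:edge} we have $\theta_0=1/2$, and all other exponents are negative. Hence $\nu=1-\gamma/2$ and
\[
F_i=\frac{m}{2\rho g_+}\,\xi_i+o(1).
\]
The quantity $\rho^{-1}\sqrt{n\Delta}\,(g_i^{-1/2}-g_+^{-1/2})$ is at least $F_i-o(1)$, by convexity. It equals $F_i+o(1)$ when $F_i\le2\log n$, and the remaining sites have negligible weight when $\nu>0$. We conclude:
\begin{enumerate}
\item For $\gamma<2$ there are of order $n^{1-\gamma/2}$ hosts, and $q$ is asymptotically proportional, in total variation, to $\exp(-\rho^{-1}\sqrt{n\Delta/g_i})$. These are the weights predicted in \cite{BM} for Model II and, with $g_i=\alpha_i^{-2}$, for Model I.
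\item For $\gamma>2$ the breather is pinned on the site with the largest $g$.
\item It is also pinned there for unbounded $g$ with $\PP(g>t)\sim Ct^{-s}$, $s>1$. Indeed the ratio of the two largest values stays away from $1$ in probability, and \eqref{eq:rough} applies.
\end{enumerate}

\subsection{Model III}

Let $\sigma=1$, with constant $g$ and any $\kappa$, and take $\omega_+=\max\omega_k$. The frequencies may now be unbounded. Here $\Omega=2gm$ and $R=1$, so
\[
F_i=\frac{\omega_+-\omega_i}{2g\rho}+O(n^{-1/2}),\qquad F_*=O(n^{-1/2}).
\]
Theorem \ref{th:law}(b) gives the following.

\begin{corollary}\label{cor}
Suppose $1/K\le\Delta\le K$, $\sum|\omega_k|\le Kn$ and $\max|\omega_k|\le n^{1/2-\eps}$. Then, for some $c>0$,
\[
\sum_i\Big|q_i-\frac{e^{\omega_i/(2g\rho)}}{\sum_je^{\omega_j/(2g\rho)}}\Big|=O(n^{-c}).
\]
\end{corollary}

This proves the formula of \cite{BM}, with coupling and in any dimension. It covers deterministic potentials, as well as i.i.d.\ ones with $\EE|\omega|^{2+\delta}<\infty$, which is the assumption of \cite{BM}. Under that assumption, however, it does not follow that most sites can host the breather.
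\begin{enumerate}
\item If $\EE e^{\omega/(2g\rho)}<\infty$, the law of large numbers shows that $\mathcal N$ is of order $n$.
\item If $\PP(\omega>t)\sim Ce^{-t/\omega_0}$, the host freezes at the density $\rho_f=\omega_0/(2g)$, whatever the value of $h>\EE h_c$. For $\rho>\rho_f$ the previous case applies. For $\rho<\rho_f$, the weights have a power tail of index $s=\rho/\rho_f<1$. For such i.i.d.\ weights, the normalized and ranked sequence converges in law, in $\ell^1$, to the Poisson--Dirichlet distribution $PD(s,0)$, whose sum of squares has mean $1-s$ \cite{LWZ,PY}. The same therefore holds for $(q_i)$, and
\[
\EE\sum_iq_i^2\longrightarrow1-\rho/\rho_f .
\]
This is the mechanism of the random energy model \cite{Der}, with the density playing the role of temperature.
\item If $\PP(\omega>t)\sim Ct^{-s}$ with $s>2$, the two largest frequencies differ by an amount of order $n^{1/s}$. The breather is pinned on the largest.
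\end{enumerate}

\section{Conclusion}

Above the infinite temperature line, the site hosting the breather is selected by the local cost \eqref{eq:F}. For the cubic equation the coupling drops out of this cost, which justifies the models of \cite{BM}. For weaker nonlinearities, successive shells of neighbors enter it, and the sign of $\nu$ decides between many possible hosts and a single one.

Several questions are not treated here. We do not study the fluid phase $h<h_c$, the window where $\Delta\to0$, or the borderline case $\nu=0$. Hypothesis (H3) excludes frequencies comparable to $\Omega$. Finally, all the statements concern equilibrium. Since moving the breather is very slow even for a stochastic dynamics \cite{AS}, the site selected on accessible time scales may follow another law.

\section*{Appendix 1: from probabilities to volumes}
\setcounter{section}{5}\setcounter{equation}{0}

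\begin{lemma}\label{lem:dens}
Let $V$ be a set of $J=\lceil36p\rceil$ pairwise non-adjacent sites with $1/K\le g_k\le K$. If an event $E$ depends only on $(\phi_k)_{k\notin V}$, then $\Vol(E)\le C\,\mathsf P(E)$.
\end{lemma}

\begin{proof}
Condition on the field outside $V$. Up to a constant, $(A,H)$ is then a sum over $k\in V$ of independent pairs $(x_k,e_k)$, where $e_k=g_kx_k^p+\omega_kx_k+\re(\bar z_k\phi_k)$ and $z_k\in\mathbb C$ is fixed. Let $\chi_k(s,t)=\mathsf Ee^{\mathrm i(sx_k+te_k)}$, and put $s'=s+t\omega_k$ and $N=|t|+|s'|$.

At fixed $\arg\phi_k$, the phase is a function of $r=|\phi_k|$ of the form
\[
\Phi(r)=tg_kr^{2p}+s'r^2+br,\qquad b\in\mathbb R .
\]
For large $N$, restrict to $N^{-1/(8p)}\le r\le N^{1/(8p)}$, at the cost of an error $O(N^{-1/(4p)})$. If $|t|\ge N^{1/2}$, then $|\Phi'''|\ge N^{1/4}/C$ on this interval. Otherwise $|\Phi''|\ge 2|s'|-CN^{3/4}\ge N$.

Van der Corput's lemma \cite[Ch.~VIII]{Stein} states that if $|\Phi^{(j)}|\ge\lambda$ on an interval and $j\ge2$, then
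\[
\Big|\int e^{\mathrm i\Phi}f\Big|\le C_j\lambda^{-1/j}\Big(\sup|f|+\int|f'|\Big).
\]
With $f=re^{-r^2/\rho}$ it gives $|\chi_k|\le C(1+N)^{-1/(12p)}$, uniformly in $z_k$ and $\omega_k$. Hence $\iint|\chi_k|^J\,ds\,dt\le C$. By H\"older's inequality and Fourier inversion, the conditional density of $(A,H)$ is bounded by $C$.

This proves the bound for almost every value of $(A,H)$. If $E$ is open, $\Vol(E)$ is lower semicontinuous in that value. Indeed it is a supremum of integrals of continuous functions compactly supported in the regular part of $E$, and these integrals are continuous by the implicit function theorem. So the bound holds at every value. Outer regularity extends it to all $E$.
\end{proof}

\section*{Appendix 2: a single large site}

We prove that \eqref{eq:rough} fails with probability smaller than any power of $n$. Put $\ell=n^{2\eps_1}$ and
\[
\phi^<_k=\phi_k\mathbf 1_{x_k\le\ell},\qquad M=\sum_kx_k\mathbf 1_{x_k>\ell}.
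\]

\emph{Two Gaussian estimates.} We have
\[
\mathsf E\exp\big[(1-n^{-\eps_1})x_k\mathbf 1_{x_k>\ell}/\rho\big]\le1+n^{\eps_1}e^{-n^{\eps_1}/\rho},
\]
so Markov's inequality gives
\begin{equation}\label{eq:M}
\mathsf P(M\ge t)\le2e^{-(1-n^{-\eps_1})t/\rho}.
\end{equation}
Next, $\mathsf EH(\phi^<)=nh_c+o(1)$, since the coupling has mean zero. Changing $\phi_k$ changes $H(\phi^<)$ by at most $c_k=C(1+g_k+|\omega_k|)\ell^p$. Note that $c_k=o(n^{1-\eps_1})$ and $\sum c_k^2\le CnW\ell^{2p}$. McDiarmid's inequality \cite{McD} bounds the probability of a deviation $t$ from the mean by $2\exp(-2t^2/\sum c_k^2)$. Since $n/W\ge mn^\eps/C$ and $\eps-2\eps_1-4p\eps_1\ge\eps/4$, we get
\begin{equation}\label{eq:Hsmall}
\mathsf P\big(|H(\phi^<)-nh_c|>n^{1-\eps_1}\big)\le2e^{-mn^{\eps/4}/C}.
\end{equation}

\emph{Lower bound on the total volume.} Let $i$ maximize $g$. Obtain a uniform $u$ by normalizing a $\mathsf P$-sample outside $i$. With probability tending to one, the sample has all $x_k\le\log^2n$, the event in \eqref{eq:Hsmall} does not occur, and the normalizing factor is $1+O(n^{-1/3})$.

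Removing site $i$ changes the energy of the sample by at most $c_i$. By (H2), the normalization and the factor $\tau(m)$ change it by $O(n^{1-\eps}\log^{2p}n)$. The terms of $H_i(m,u)$ involving $i$ add up to $n\Delta+O(n^{1-\eps})$. Hence $H_i(m,u)=nh+O(n^{1-\eps_1})$. Lemma \ref{lem:comp} and \eqref{eq:vol} give
\begin{equation}\label{eq:lower}
\Vol(\mathbb C^\Lambda)\ge\exp\big[-(1+Cn^{-\eps_1})m/\rho\big].
\end{equation}

\emph{Upper bounds.} By (H2) there are $J'\ge n/C$ disjoint sets $V_1,\dots,V_{J'}$ as in Lemma \ref{lem:dens}. One of them carries at most a fraction $1/J'$ of $M$. So on $E_1=\{M>(1+n^{-\eps_1/2})m\}$, the part of $M$ outside some $V_a$ exceeds $(1-1/J')(1+n^{-\eps_1/2})m$. Lemma \ref{lem:dens}, \eqref{eq:M} and a union bound give
\[
\Vol(E_1)\le Cn\exp\big[-(1+\tfrac12n^{-\eps_1/2})m/\rho\big].
\]

On $E_2=\{|H(\phi^<)-nh_c|>3n^{1-\eps_1}\}$, the deviation still exceeds $2n^{1-\eps_1}$ after the field is set to zero on $V_1$. This last event does not depend on $V_1$, and it implies the event in \eqref{eq:Hsmall}. So $\Vol(E_2)\le Ce^{-mn^{\eps/4}/C}$. Dividing by \eqref{eq:lower},
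\[
\mu(E_1\cup E_2)\le\exp(-mn^{-\eps_1/2}/C).
\]

\emph{Conclusion.} The quadratic terms that involve a site with $x_k>\ell$ add up to $O(WM)$. Outside $E_1\cup E_2$, the constraint $H=nh$ therefore gives
\[
g_+x_I^\sigma M\ \ge\sum_{x_k>\ell}g_kx_k^p=g_+m^p\big(1+O(n^{-\eps_1})\big).
\]
Since $x_I\le M\le(1+n^{-\eps_1/2})m$, it follows that $x_I=m(1+O(n^{-\eps_1/2}))$. The other sites with $x_k>\ell$ then have total norm $O(mn^{-\eps_1/2})$. Their share of the displayed sum is $O(g_+m^pn^{-\eps_1/2})$, which forces $g_I=g_+(1+O(n^{-\eps_1/2}))$. As $\ell\le mn^{-\eps_1/2}$ and $\eps_2<\eps_1/2$, this proves \eqref{eq:rough}.

\section*{Appendix 3: the profile}

Let $G_i^0$ be the event that $I=i$ and \eqref{eq:rough} holds. We first show that an approximate stationary equation holds at each site $j\ne i$, and then solve it.

\emph{Conditional law of one site.} In the coordinates of Section 2.3, with $\vartheta=0$, write $u=u(z,v)$, where
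\[
u_j=z,\qquad u_k=\big(1-|z|^2/(n\rho)\big)^{1/2}v_k\quad(k\ne i,j),\qquad\sum|v_k|^2=n\rho .
\]
Then $du\propto(1-|z|^2/(n\rho))^{n-3}\,dz\,dv$. Fix $v$ such that some $z_1$ gives a configuration in $G_i^0$. Every such $z_1$ lies in the disc $\mathbb D=\{|z|^2\le2n^{-\eps_2}m\}$. Moreover $\max|v_k|^2\le m$, and $U(u(0,v))\le2U(u(z_1,v))=O(nW)$.

For $y\in[m/2,2m]$, let $\chi$ be the configuration with coordinates $(y,u(0,v))$, and set
\[
\zeta=-\frac\kappa\Omega\sum_{l\sim j}\chi_l,\qquad Y=\frac{|\kappa|}\Omega\sum_{l\sim j}|\chi_l|=O(\sqrt m/\Omega).
\]
Replacing $u(0,v)$ by $u(z,v)$, with $z\in\mathbb D$, has three effects on the energy:
\begin{itemize}
\item the on-site terms at $j$ add $O((g_+|z|^{2\sigma}+W)|z|^2)=O(n^{-\eps_3}\Omega|z|^2)$;
\item the bonds at $j$ add $2\Omega\,\re(\bar z\zeta)+O(n^{-\eps}\Omega|z|Y)$;
\item rescaling the other sites adds $O(W|z|^2)$.
\end{itemize}
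Therefore
\begin{equation}\label{eq:Dz}
\frac{H_i(y,u(z,v))-H_i(y,u(0,v))}\Omega=2\re(\bar z\zeta)+O\big(n^{-\eps_3}(|z|^2+Y^2)\big).
\end{equation}
In particular the energy difference is $O(n^{1-\eps_2})$.

Starting from the configuration given by $z_1$, Lemma \ref{lem:comp} shows that $u(0,v)$ has a root $y_0=m(1+O(n^{-\eps_2}))$. From now on take $y=y_0$. Apply the lemma again, to $u(z,v)$ for each $z\in\mathbb D$. By \eqref{eq:w}, \eqref{eq:vol} and \eqref{eq:Dz}, the weight of $z$ given $v$ is proportional to
\[
\exp\Big[-\frac{|z-\zeta|^2}\rho+O\big(n^{-\eps_3}(1+|z-\zeta|^2+Y^2)\big)\Big].
\]
The disc $\mathbb D$ contains the unit disc around $\zeta$. So the part of $\mathbb D$ where $|z-\zeta|>t:=n^{-\eps_4}Y+\log n$ has relative weight at most
\[
C\exp\big[Cn^{-\eps_3}Y^2-t^2/(2\rho)\big]\le Ce^{-(\log n)^2/(2\rho)},
\]
where we used $2\eps_4<\eps_3$. The weight of $\mathbb D$, integrated over $v$, is at most the total volume. Hence the same bound holds for $\mu(G_i^0,\ |z-\zeta|>t)$.

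In the actual configuration, $\phi_j=\sqrt\tau\,z$ and $\phi_l=\chi_l(1+O(n^{-\eps_2}))$ for $l\ne j$. A union bound over $i$ and $j$, together with Appendix 2, shows that with probability at least $1-n^{-2}$, both \eqref{eq:rough} and
\begin{equation}\label{eq:stat}
\Big|\phi_j+\frac\kappa\Omega\sum_{l\sim j}\phi_l\Big|\le Cn^{-\eps_4}\frac{|\kappa|}\Omega\sum_{l\sim j}|\phi_l|+\log n\qquad\text{for all }j\ne I
\end{equation}
hold.

\emph{Solving \eqref{eq:stat}.} Let $\eta=|\kappa|/\Omega=O(n^{-\eps})$ and $s_r=\max_{|k|\ge r}|\phi_{I+k}|$. For $r\ge1$, \eqref{eq:stat} gives $s_r\le4d\eta\,s_{r-1}+\log n$. Hence
\[
s_r\le(4d\eta)^r\sqrt{x_I}+2\log n .
\]
Taking $r=R$ proves the second line of \eqref{eq:shape}.

The first line follows by induction on $r=|k|$, the case $r=0$ being \eqref{eq:rough}. Use \eqref{eq:stat} at $j=I+k$. The neighbors at distance $r-1$ from $I$ produce $\psi_k$, up to the allowed error, because
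\[
\sum_{l\sim k,\ |l|=r-1}N_l=N_k .
\]
The other neighbors contribute $O(\eta s_r)=O(\eta|\psi_k|+\log n)$. The right side of \eqref{eq:stat} is $O(n^{-\eps_4}\eta s_{r-1}+\log n)=O(n^{-\eps_4}|\psi_k|+\log n)$. This completes the proof of Theorem \ref{th:shape}.

\end{document}
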